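\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\ol#1{\overline{#1}}
\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\e{\varepsilon}
\def\l{\lambda}\def\k{\kappa}\def\s{\sigma}\def\t{\tau}\def\n{\nu}
\def\G{\Gamma}\def\L{\Lambda}
\newcommand{\ck}{\widehat{\k^*}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Pf}{\operatorname{Pf}}

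\begin{document}

\title{Bailey's transformation in several variables over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11T24, 11L05, 33C20, 33C67}
\keywords{Hypergeometric functions, Finite fields, Gauss sums, Selberg integrals}

\begin{abstract}
We extend Otsubo's hypergeometric sums over a finite field to several variables, by averaging products of Gauss sums over general linear and symplectic groups.
In every rank and every characteristic, and outside an explicit set of parameters, we prove a finite analogue of Rains's $W(E_7)$ transformation of the Selberg integral with eight parameters.
In rank one it is an analogue of Bailey's ${}_9F_8$ transformation.
On the way, the summation formulas of Euler--Gauss, Saalsch\"utz, Kummer and Dixon are extended to all ranks.
\end{abstract}

\maketitle

\section{Introduction}

Among the classical identities for hypergeometric series at $x=\pm1$, the most general one is Bailey's transformation of a very-well-poised ${}_9F_8(1)$ (cf. \cite[4.3]{bailey}).
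The formulas of Dougall, Whipple, Saalsch\"utz, Dixon, Kummer and Euler--Gauss are special or limiting cases of it.
Rains \cite[Theorem 9.7]{rains} extended it to an $n$-fold elliptic integral of Selberg type with eight parameters, whose symmetry group is the Weyl group $W(E_7)$.

Let $\k$ be a finite field with $q$ elements.
Following Helversen-Pasotto \cite{hp}, Greene \cite{greene} and McCarthy \cite{mccarthy}, Otsubo \cite{otsubo} proved analogues over $\k$ of the summation formulas of Euler--Gauss, Kummer, Dixon and Saalsch\"utz, and of transformations of Thomae and Whipple.
From these he derived quadratic transformations and product formulas (see also \cite{os}).
A two-parameter case of Whipple's ${}_7F_6$ formula is treated by Li--Long--Tu \cite{llt}, and Hoffman--Tu \cite{ht} transfer algebraic transformations to finite fields up to a twist.
In several variables there are the Selberg character sums of Anderson \cite{anderson} and Evans \cite{evans}.
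We have found no finite analogue of Bailey's transformation in the literature, even in one variable.

One difficulty is that the very-well-poised factor $(1+\frac a2)_k/(\frac a2)_k$ disappears when the parameters are replaced by characters.
We read this factor as the Weyl measure of $\mathrm{SL}_2$, and average over the group itself.
Fix an isomorphism between $\ol\k^*$ and the group of multiplicative characters of all finite extensions of $\k$.
An invertible matrix $V$ over $\k$ then has a Gauss sum $G(V)$, the product of the normalized Gauss sums of its eigenvalues (Section 2.1).
We write direct sums as sums and tensor products as products.
For characters $\t,\g_1,\dots,\g_8$ of $\k^*$ and $C=\g_1+\dots+\g_8$, put
$$S_n(C)=\frac{(-\sqrt q)^n}{\#\Sp_{2n}(\k)}\sum_{x\in\Sp_{2n}(\k)}G(\t\L^2x+xC),\qquad
S_n^*=S_n-\frac{G(\t)}{\sqrt q}S_{n-1}.$$
Our main result is the following, where $\e$ is the trivial character.

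\begin{thm}\label{intro}
Let $n\ge1$ and $\t^{2n-2}\g_1\cdots\g_8=\e$. Suppose that
\begin{equation}\label{gen}
\t^j\g_1^{e_1}\cdots\g_8^{e_8}\ne\e\quad\text{if $(j,e)\ne0$, $|j|\le 3n+3$ and $\textstyle\sum_i|e_i|\in\{0,2,4,6\}$}.
\end{equation}
Put $A=\g_1+\dots+\g_4$, $B=\g_5+\dots+\g_8$, and let $b^2=\t^{n-1}\g_1\g_2\g_3\g_4$. Then
$$S_n^*(A+B)=\prod_{j=0}^{n-1}G(\t^j\L^2A+\t^j\L^2B)\cdot S_n^*(\ol bA+bB).$$
\end{thm}

If $b$ is not a character of $\k^*$, the last sum is taken over a coset of $\Sp_{2n}(\k)$ (see Theorem \ref{main}).
This substitution and the permutations of the $\g_i$ generate $W(E_7)$.
For fixed $n$, condition \eqref{gen} excludes a proportion $O(1/q)$ of the parameters.
It is probably stronger than necessary. We weaken it for $n=1$ (Corollary \ref{bailey1}), but we have not determined the exact range of validity.

The proof has three steps.
First we prove summation and duality formulas for averages over $\GL_n(\k)$ and $\Sp_{2n}(\k)$, analogous to integrals of Gustafson \cite{gustafson} and Rains \cite{rains}.
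Their case $n=1$ contains the four summation formulas of \cite{otsubo} named above.
The argument imitates the use of stability of local constants, as in \cite{cst}.
Secondly we correct the duality formula so that it holds for all parameters, and can therefore be applied under a summation sign.
The corrections are modelled on the superpotentials in the duality of Intriligator--Pouliot \cite{ip}, and their repeated use was suggested by \cite{bb}.
Thirdly we argue by induction on $n$ with operators on functions of one variable.
These imitate Spiridonov's integral Bailey lemma \cite{spiridonov} and Rains's Weyl group action on difference equations \cite{rains2}. The functions on which they act resemble van de Bult's integrals \cite{vdb}.

Section 2 contains the definitions. The three steps occupy Sections 3, 4 and 5.

\section{Definitions}

Let $p$ be the characteristic of $\k$, let $\k_d$ be the extension of degree $d$, and fix a non-trivial additive character $\psi$ of $\k$.
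For odd $p$, the quadratic character is denoted by $\phi$. We put
$$\theta=q^{-1/2}.$$

\subsection{Parameters and Gauss sums}
Let $X$ be the inductive limit of the character groups $\widehat{\k_d^*}$ under the norm maps.
We identify $\ol\k^*$ with $X$ by a fixed isomorphism. It maps $\k_d^*$ onto $\widehat{\k_d^*}$.

A \emph{parameter} is a finite multiset $A=\a_1+\dots+\a_N$ of elements of $X$. We put
$$\ol A=\sum_i\a_i^{-1},\quad AB=\sum_{i,j}\a_i\b_j,\quad \L^2A=\sum_{i<j}\a_i\a_j,\quad \det A=\prod_i\a_i,$$
and write $(A,\e)$ for the multiplicity of $\e$ in $A$.
Let $s=\pm1$, with $s=1$ if $p=2$.
Let $P_N^s$ be the set of parameters of degree $N$ which are stable under $\n\mapsto\n^q$ if $s=1$, and under $\n\mapsto\phi\n^q$ if $s=-1$.
``Orbit'' refers to this map, and $s$ is called the \emph{sign}.
Signs multiply under products. We write $P_N=P_N^1$. Note that
$$P_1^s=\{\rho\in X\mid \rho^2\in\ck,\ \rho^2(-1)=s\}.$$
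A matrix $h\in\GL_N(\ol\k)$ has sign $s$ if its entrywise $q$th power is $sh$.
Its eigenvalues then form an element of $P_N^s$, also denoted by $h$.
Every element of $P_N^s$ comes from a semisimple matrix in this way.

\begin{dfn}
For $\n\in\widehat{\k_d^*}$ put $G_d(\n)=-q^{-d/2}\sum_{x\in\k_d^*}\psi(\operatorname{Tr}x)\n(x)$.
For $A\in P_N$, let $G(A)$ be the product of the $G_d(\n)$ over the orbits in $A$, where $d$ is the length of the orbit and $\n$ is one of its members.
\end{dfn}

We have $G(\e)=\theta$, $G(A+B)=G(A)G(B)$ and
\begin{equation}\label{refl}
G(A)G(\ol A)=\det A(-1)\,q^{-(A,\e)},\qquad \ol{G(A)}=\det A(-1)\,G(\ol A).
\end{equation}
Let $G_d$ denote the same construction over $\k_d$.
By the Davenport--Hasse lifting formula, $G_d(B)=G(A)$ if $A$ is the sum of the $d$ Frobenius conjugates of $B$.

\subsection{Averages over groups}
Let $\Sp_{2n}^s$ be the set of elements of $\Sp_{2n}(\ol\k)$ of sign $s$. It is a coset of $\Sp_{2n}(\k)$.
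Multiplication by $\rho\in P_1^s$ maps it onto the set of elements of $\mathrm{GSp}_{2n}(\k)$ with multiplier $\rho^2$.
For $H=\Sp_{2n}^s$ or $H=\GL_n(\k)$, we write
$$\int_{h\in H}f(h)=\frac{(-\sqrt q)^n}{\#H}\sum_{h\in H}f(h).$$
In an integrand, $h$ is always replaced by its semisimple part.

We call $A\in P_N^s$ \emph{symplectic} if its members can be grouped into pairs $\n+\ol\n$. This includes $A=0$.
The symplectic parameters of degree $2n$ classify the semisimple classes in $\Sp_{2n}^s$.
Each is uniquely a sum $h=\sum_C m_CC$ of minimal non-zero symplectic parameters.
A minimal $C$ of degree $2k$ is made from an orbit $O$ in one of three ways:
$$\begin{array}{lll}
C&\text{factor of the centralizer of $h$}&z_C\\ \hline
O+\ol O,\ O\ne\ol O&\GL_{m_C}(\k_k)&q^k\\
O=\ol O,\ O\not\subset\{\e,\phi\}&\mathrm U_{m_C}(\k_k)&-q^k\\
2O,\ O\subset\{\e,\phi\}&\Sp_{2m_C}(\k_k)&q^{2k}
\end{array}$$

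The tensor product of two symplectic spaces carries the quadratic form $Q\mapsto\sum_{i<j}\xi_{ij}\,\omega(Q_i,Q_j)$.
Here $\omega$ is the first form, and $(\xi_{ij})$ and $Q=(Q_i)$ refer to a basis of the second space.
For semisimple $h\in\Sp_{2n}^s$ and $C\in\Sp_{2k}^s$, let $E(h,C)$ be the mean of $\psi$ composed with this form over the $\k$-rational vectors fixed by $h\otimes C$.

\begin{lem}\label{mass}
Let $h=\sum_Cm_CC$ be symplectic of degree $2n$.
\begin{enumerate}
\item The proportion of elements of $\Sp_{2n}^s$ with eigenvalues $h$ is
$$w(h)=q^{-n}\prod_C\prod_{i=1}^{m_C}(1-z_C^{-i})^{-1}.$$
\item If $C$ is minimal of degree $2k$, then $E(h,C)=z_C^{-m_C}$ and $G(hC)=s^{nk}z_C^{-m_C}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The centralizer $Z$ has order $q^{\dim Z}\prod_C\prod_i(1-z_C^{-i})$, and it has $q^{\dim Z-n}$ unipotent elements \cite[15.1]{steinberg}.

(ii) In the three cases, the form on the fixed vectors is the trace from $\k_k$ of a sum of $m_C$ hyperbolic planes, $m_C$ norm forms of $\k_{2k}/\k_k$, or $2m_C$ hyperbolic planes.
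This gives $E(h,C)$.

It remains to show $G(hC)=s^{nk}E(h,C)$, which we do for all symplectic $h$ and $C$.
Both sides are multiplicative in $h$ and in $C$.
A semisimple element is an orthogonal sum of elements obtained by restriction of scalars from rank one over fields $\k_d$, and for such an element both sides can be computed over $\k_d$.
So we may assume $n=k=1$.
If $h$ or $C$ is $\n+\ol\n$ with $\n\in P_1^s$, the formula follows from \eqref{refl}.
Otherwise $h=\n+\ol\n$ and $C=\n'+\ol{\n'}$, where $\n,\n'\in\widehat{\k_2^*}$ restrict to $\phi^{(1-s)/2}$ on $\k^*$, and $G(hC)=G_2(\n\n')G_2(\n\ol{\n'})$.
Let $\iota\in\k_2^*$ have trace zero. If $\chi$ is trivial on $\k^*$, summing over the cosets of $\k^*$ gives
\begin{equation}\label{stick}
G_2(\chi)=-\chi(\iota)\quad(\chi\ne\e),\qquad G_2(\e)=-(-q)^{-1}.
\end{equation}
The formula follows since $\n(\iota^2)=s$.
\end{proof}

\subsection{Hypergeometric sums}

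\begin{dfn}
For $A\in P_N^s$, respectively for $A,B\in P_N$ with $N\ge1$ and $\l\in\k^*$, put
\begin{align*}
J_n(A)&=\int_{h\in\Sp_{2n}^s}G(hA),\\
J_n(A,B;\l)&=\int_{h\in\GL_n(\k)}G(hA+\ol hB)\cdot\det h\bigl((-1)^N\l\bigr),
\end{align*}
where $\det h$ is regarded as a character. In either case put $L(t)=\sum_{n\ge0}J_n(-t)^n$.
Write $\a=\det A$ and $\b=\det B$.
The first sum is \emph{balanced} if $N$ is even and $\a=\e$, and the second if $\l=1$ and $\a\b=\e$.
In these cases put
$$L^*(t)=\frac{L(t)}{1-s^{N/2}\theta t},\qquad\text{respectively}\quad L^*(t)=\frac{L(t)}{1-\b(-1)\theta t}.$$
Otherwise put $L^*=L$. Define $J_n^*$ by $L^*(t)=\sum_nJ_n^*(-t)^n$.
\end{dfn}

If $A$ and $B$ consist of characters of $\k^*$, then by \eqref{refl}
\begin{equation}\label{compare}
J_1(A,B;\l)=\sqrt q\,G(A+B)\,F(A,\ol B;\l),
\end{equation}
where $F$ is Otsubo's function. The next lemma extends his reduction formula \cite[Theorem 3.2]{otsubo}.

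\begin{lem}\label{reduction}
Let $\pi=\g+\ol\g$ with $\g\in P_1^s$. Then
\begin{align*}
L^*(A+\pi;t)&=(1-s\theta G(\pi A)t)\,L^*(A;st),\\
L^*(A+\e,B+\e;\l;t)&=(1-\theta G(A+B)t)\,L^*(A,B;\l;t).
\end{align*}
\end{lem}

\begin{proof}
By Lemma \ref{mass}, $w(h)G(h\pi)=s^n(w(h)-q^{-1}w(h-\pi))$, where the last term is zero unless $h$ contains $\pi$.
Hence $J_n(A+\pi)=s^n(J_n(A)+\theta G(\pi A)J_{n-1}(A))$, which is the first formula.
For $\GL_n$ the argument is the same, with $G(h+\ol h)=\det h(-1)q^{-m}$ and the factor $\GL_m(\k)$ of the centralizer, where $m=(h,\e)$.
\end{proof}

Since $L(0;t)=(1-t/\theta)^{-1}$, we obtain for pairwise disjoint such pairs $\pi_i$
\begin{equation}\label{pairs}
L^*(\pi_1+\dots+\pi_k;t)=\frac{(1-s^k\theta t)^{k-1}}{1-s^kt/\theta}.
\end{equation}

\section{Summation formulas}

\subsection{Statement}
Gustafson \cite{gustafson} proved that
$$\frac1{2^nn!}\int\frac{\prod_{i=1}^{2n+2}\prod_{j=1}^n\G(a_i\pm z_j)}{\prod_j\G(\pm2z_j)\prod_{j<k}\G(\pm z_j\pm z_k)}\frac{dz}{(2\pi i)^n}
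=\frac{\prod_{i<k}\G(a_i+a_k)}{\G(a_1+\dots+a_{2n+2})},$$
and a similar extension of Barnes's first lemma.
Rains \cite{rains} extended their elliptic versions to dualities between integrals of different dimensions.
The corresponding statements over $\k$ are as follows. Define $r$ and $\G$ by this table.
$$\begin{array}{llll}
\text{sum}&\text{case}&r&\G\\ \hline
J_n(A)&N\text{ odd}&(N-1)/2&s^{r(r+1)/2}G(\L^2A)\\
&N\text{ even},\ \a\ne\e&N/2-1&s^{r(r+1)/2}G(\L^2A)/G(\a)\\
&\text{balanced}&N/2-2&s^{r(r+1)/2+1}G(\L^2A)\\ \hline
J_n(A,B;\l)&\l\ne1&N&\b(-\l)\ol{\a\b}(1-\l)G(AB)\\
&\l=1,\ \a\b\ne\e&N-1&G(AB)/G(\a\b)\\
&\text{balanced}&N-2&\b(-1)G(AB)
\end{array}$$

\begin{thm}\label{sum}\
\begin{enumerate}
\item For all parameters, $L^*(t)$ is a rational function, and $L^*(t)\sim\G\cdot(-t)^r$ as $t\to\infty$.
\item If $A$ is not symplectic (resp. $B\ne\ol A$), then $L^*$ is a polynomial. Hence $J_r^*=\G$, and $J_n^*=0$ for $n>r$.
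\item If $N\ge1$ and $(\L^2A,\e)=0$ (resp. $(AB,\e)=0$), then the roots of $L^*$ have absolute value $1$. Hence $J_n^*=\G\,\ol{J_{r-n}^*}$.
\end{enumerate}
\end{thm}

The case $\l\ne1$ is essentially Katz's determinant formula \cite[8.12]{esde}.
Zelingher \cite{zelingher} has related the coefficients of $L$-functions of Kloosterman sums to Bessel functions of $\GL_n(\k)$.
Barnes identities with characters of $\k_2^*$ appear in \cite{ls}.

\subsection{Kloosterman sheaves}
We use sheaves with coefficients in $\ol{\mathbb Q}_l\simeq\mathbb C$, $l\ne p$, and write $\cL_\a$ for the Kummer sheaves.
A lisse sheaf $\cF$ on $\Gm$ has \emph{exponents} $A$ if it is tame at $0$ and the composition factors of the inertia group $I_0$ are the $\cL_{\a_i}$.
We need the following results of Katz.

For $A\in P_N$, $N\ge1$, there is a lisse sheaf $\cK_A$ on $\Gm$ of rank $N$, pure of weight $N-1$, whose trace at $x\in\k_d^*$ is
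\begin{equation}\label{trace}
\frac{q^{dN/2}}{1-q^d}\sum_{\n\in\widehat{\k_d^*}}G_d(A\n)\ol\n(x).
\end{equation}
It has exponents $A$. At $\infty$ it is totally wild with Swan conductor $1$.
See \cite[4.1.1, 7.4.1, 8.8]{gkm}; we have twisted by a constant sign.
In particular $I_\infty$ acts irreducibly, hence through a finite group.

Put $\cF_\l=\cK_A\otimes[(-1)^N\l]^*\cK_B$. If $(AB,\e)=0$, the groups $H^1_c(\cF_\l)$ are the stalks of a middle extension sheaf on $\Gm$ which is lisse and pure of weight $2N-1$ outside $\l=1$.
Its local monodromy at $1$ is a pseudo-reflection, unipotent exactly when $\a\b=\e$ \cite[8.4.2]{esde}.
By \cite[1.8.4]{weil2} it follows that
\begin{equation}\label{katz}
\text{if $(AB,\e)=0$, then $H^1_c(\cF_\l)$ is pure of weight $2N-1$ exactly in the unbalanced cases.}
\end{equation}
For any lisse $\cF$ on $\Gm$ which is pure of weight $w$, we have the exact sequence
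\begin{equation}\label{seq}
0\to H^0(\cF)\to\cF^{I_0}\oplus\cF^{I_\infty}\to H^1_c(\cF)\to H^1(\mathbb P^1,j_*\cF)\to0,
\end{equation}
and the last term is pure of weight $w+1$ \cite[3.2.3]{weil2}.

\begin{lem}\label{product}
Let $\cF$ have exponents $C$, and write $L(\Gm,\cF,T)\sim D(\cF)T^e$ as $T\to\infty$.
Then $e$ and $D(\cF)/G(C)$ depend only on the representation of the decomposition group at $\infty$.
\end{lem}

\begin{proof}
By the Euler--Poincar\'e formula, $e$ is the Swan conductor at $\infty$.
Apply Laumon's product formula \cite[3.2.1.1]{laumon} with the form $dx/x$.
It expresses $D(\cF)$, up to a factor depending only on the rank, as the product of the local constants $\e_0$ at $0$ and at $\infty$.
The local constant of a tame representation, for a form with a simple pole, is the product of the Gauss sums of its inertial characters \cite[5.10]{constantes}.
Thus the constant at $0$ is $G(C)$, up to a factor depending only on the rank and $\det C$.
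Finally $\det C$ is determined by the representation at $\infty$, because a sheaf on $\Gm$ which is tame at $0$ and unramified at $\infty$ is geometrically constant.
\end{proof}

The geometric part of the next lemma is due to Katz (cf. \cite[8.6]{esde}).

\begin{lem}\label{stable}
The representation of the decomposition group at $\infty$ on $\cK_A$ depends only on $N$ and $\det A$.
\end{lem}

\begin{proof}
Let $N\ge2$ and $\det A=\det A'$.
Over an extension of $\k$, choose $B$ with $\det B=\ol{\det A}$ and $(AB+A'B,\e)=0$.
By \eqref{katz} and \eqref{seq}, $\cF_1$ has non-zero $I_\infty$-invariants, and the same holds with $A'$ for $A$.
By irreducibility, $\cK_A$ and $\cK_{A'}$ are both dual to $[(-1)^N]^*\cK_B$ on $I_\infty$.
Hence $\cK_{A'}\simeq\cK_A\otimes u^{\deg}$ on the decomposition group, for some scalar $u$.
By \eqref{trace}, $L(\Gm,\cK_A,T)=1-q^{N/2}G(A)T$, and likewise for $A'$. So Lemma \ref{product} gives $u=1$.
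\end{proof}

\subsection{Proof of Theorem \ref{sum}}
The case $N=0$ is contained in \eqref{pairs}, so let $N\ge1$.
In the symplectic case fix $\rho\in P_1^s$ and put $\cF=\L^2\cK_{\ol\rho A}\otimes\cL_{\rho^2}$. In the linear case put $\cF=\cF_\l$.
The exponents of $\cF$ are $\L^2A$, resp. $AB$. We claim that
\begin{equation}\label{Lfn}
L(t)=L(\Gm,\cF,q^{1/2-N}t).
\end{equation}

On a finite reductive group, the mean of a class function of the semisimple part is the mean over $w\in W$ of its means on the maximal tori $T_w(\k)$ \cite[\S7]{dl}.
Apply this to $\GL_n$, and to $\mathrm{GSp}_{2n}$ with the multiplier fixed.
Decomposing $w$ into cycles or signed cycles, we obtain $L(t)=\exp(-\sum_dJ_1^{(d)}t^d/d)$, where $J_1^{(d)}$ is $J_1$ over $\k_d$.
So it suffices to compare the coefficients of $t$ in \eqref{Lfn} over every finite field.
In the linear case this is \eqref{trace} and the orthogonality of characters.
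In the symplectic case, let $\mathrm{Fr}_x$ be the Frobenius of $\cK_{\ol\rho A}$ at $x\in\k^*$.
By \eqref{trace}, the means of $q^NG(hA)$ over the split and the non-split torus are
$$\sum_x\rho^2(x)(\operatorname{tr}\mathrm{Fr}_x)^2\qquad\text{and}\qquad-\sum_x\rho^2(x)\operatorname{tr}(\mathrm{Fr}_x^2).$$
Half their sum is the sum of the traces of $\cF$. This proves \eqref{Lfn}.

(i) By Lemmas \ref{product} and \ref{stable}, we may replace $A$ and $B$ by any parameters with the same degrees and determinants.
Take $A=A_0+k(\rho+\ol\rho)$, where $A_0$ has degree $1$, $2$, $0$ in the three symplectic cases.
In the linear cases take $A=\a+(N-1)\e$ and $B=\b+(N-1)\e$.
The assertion is preserved by the two operations of Lemma \ref{reduction}, since
$$\L^2(A+\pi)=\L^2A+\pi A+\e,\qquad(A+\e)(B+\e)=AB+A+B+\e.$$
So we are left with $A_0$ and with $(\a,\b)$.
For $A_0=0$ use \eqref{pairs}. In degree $1$ we have $\cF=0$.
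In degree $2$, $\cF$ has rank one and slope at most $1/2$, so it is geometrically a non-trivial Kummer sheaf. In both cases $L=1$.
For $(\a,\b)$ the assertion follows from
$$J_1(\a,\b;\l)=-\theta\,\b(-\l)\sum_{x\in\k^*}\psi((1-\l)x)\,\a\b(x).$$

(ii) If $H^0(\cF)$ or $H^2_c(\cF)$ is non-zero, then $\cK_{\ol\rho A}\otimes\cL_\rho$ geometrically carries a symplectic form, resp. $\cK_A$ is dual to a translate of $\cK_B$.
Looking at $I_0$, we see that $A$ is symplectic, resp. $B=\ol A$.
So under our assumption $L$ is a polynomial, and $\cF^{I_\infty}$ injects into $H^1_c(\cF)$.

By irreducibility, $\dim\cF^{I_\infty}\le1$.
In the balanced cases, the special parameters used in (i) give $L$ a pole with reciprocal $s^{N/2}/\theta$, resp. $\b(-1)/\theta$. Indeed, the other factors in Lemma \ref{reduction} have reciprocal roots of absolute value at most $\theta$.
This pole comes from $H^2_c$, which is the Tate twist of a space of coinvariants.
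So for these parameters $\cF^{I_\infty}$ is a line, with Euler factor $1-s^{N/2}\theta t$, resp. $1-\b(-1)\theta t$.
By Lemma \ref{stable} the same holds for all balanced parameters. Hence $L^*$ is a polynomial.

(iii) Now (ii) applies and $\cF^{I_0}=0$.
In the balanced cases $L^*$ is attached to the last term of \eqref{seq}, so it is pure.
The other linear cases follow from \eqref{katz}.
In the symplectic case, if $\cF^{I_\infty}\ne0$, then $I_\infty$ preserves a symplectic form on $\cK_{\ol\rho A}\otimes\cL_\rho$.
Then $N$ is even and the determinant of this sheaf is unramified at $\infty$, so $\a=\e$.
Thus \eqref{seq} settles the unbalanced cases too. \qed

\subsection{Sums in one variable}
By \eqref{compare}, the linear case with $n=1$ gives the Euler--Gauss formula ($N=2$, $\l=1$), Saalsch\"utz's formula ($N=3$, balanced) and Euler's transformation ($N=2$, $\l\ne1$).
These are \cite[Theorems 4.3, 4.11, 3.14 (i)]{otsubo}.
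A well-poised sum splits into two symplectic sums.

\begin{ppn}\label{split}
Let $p$ be odd and $A\in P_N^s$. Then
$$\frac{\sqrt q}{1-q}\sum_{\n\in P_1^s}G(A\n+A\ol\n)=J_1(A)+s\phi(-1)J_1(A+\e+\phi),$$
and if $s=1$,
$$\frac{\sqrt q}{1-q}\sum_{\n\in\ck}G(A\n+A\ol\n)\n(-1)=J_1(A+\e)+\phi(-1)J_1(A+\phi).$$
\end{ppn}

\begin{proof}
A semisimple class $h=\n+\ol\n$ in $\Sp_2^s$ is regular split, regular non-split or central, and $w(h)$ is $1/(q-1)$, $1/(q+1)$ or $q/(q^2-1)$ accordingly.
By \eqref{refl} and \eqref{stick}, $1+s\phi(-1)G(h+h\phi)$ equals $2$, $0$ or $1+q^{-1}$.
If $s=1$, then $G(h)+\phi(-1)G(h\phi)$ is $\n(-1)$ times the same number.
\end{proof}

With Theorem \ref{sum}, the second formula gives Kummer's formula for $N=2$ and Dixon's for $N=3$ \cite[Theorems 4.6 (ii), 4.10 (i)]{otsubo}.
The first formula, applied to $\rho A+\ol\rho B$, computes the Fourier coefficient of $J_1(A,B;\l)^2$ at $\rho^2$.
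For $N=2$, the condition $\a\b=\phi$ in Clausen's formula \cite[Theorem 6.5]{otsubo} says exactly that $\rho A+\ol\rho B+\e+\phi$ is balanced.

The formulas of Dougall and Bailey (cf. \cite[4.3]{bailey}) take the following form.

\begin{cor}\label{bailey1}\
\begin{enumerate}
\item If $A\in P_6^s$ is balanced and not symplectic, then $J_1(A)=s\theta+G(\L^2A)$.
\item Let $A,B\in P_4^s$ satisfy $\det A=\det\ol B=b^2\ne\e$ and $(\L^2A+\L^2B,\e)=0$. Then
$$G(\L^2\ol B)\,J_1^*(A+B)=G(\L^2A)\,J_1^*(\ol bA+bB).$$
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) is a case of Theorem \ref{sum} (ii). For (ii), put $s'=sb^2(-1)$ and apply (i) to each variable in
$\int_{h\in\Sp_2^s}\int_{h'\in\Sp_2^{s'}}G(\ol bhh'+hA+h'bB)$. We get
$$s'\theta J_1(A)+G(\ol b^2+\L^2\ol B)J_1(A+B)=s\theta J_1(bB)+G(\ol b^2+\L^2A)J_1(\ol bA+bB).$$
Now substitute $J_1(A)=s'G(\ol b^2+\L^2A)$ and $J_1(bB)=sG(\ol b^2+\L^2\ol B)$.
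\end{proof}

\section{Degenerate parameters}

Theorem \ref{sum} (iii) and the cancellation $G(V)G(\ol V)=\pm1$ both fail when a trivial character occurs.
This cannot be avoided when the parameters are themselves summed over. We now correct both formulas.

\subsection{An auxiliary field}
It suffices to prove an identity between algebraic numbers modulo a prime above $\ell$, for every large prime $\ell$.
In the proof of a given identity below, only finitely many parameters and ranks $n$ occur, because a rational function of bounded degree is determined by finitely many coefficients.
The numbers by which we divide form a finite set independent of $\ell$.
So we fix a large $\ell$, and \emph{from now on all equalities are taken in $\ol{\mathbb F}_\ell$}.

Put $\k'=\k_d$ with $d=\ell!-1$, and let $\psi'$ be a non-trivial additive character of $\k'$. Then
$$\#\k'=q^{-1}\quad\text{in }\mathbb F_\ell.$$
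Since $d$ is odd and prime to the orbit lengths that occur, the signs, the orbits and the minimal symplectic parameters are the same over $\k$ and over $\k'$.

For a semisimple matrix $V$ of sign $1$, let $V^0$ be its space of fixed vectors over $\k'$.
It has dimension $(V,\e)$ and is dual to $\ol V^0$. We write $\E$ for the mean over such spaces.
A vector of $V^0$ is zero with probability $q^{(V,\e)}$. So \eqref{refl} gives, for any function $f$ on $V^0$ and any $v_0\in V^0$,
\begin{equation}\label{cancel}
G(V+\ol V)\,\E_{v\in V^0,\,v'\in\ol V^0}\,\psi'(v'\cdot(v-v_0))f(v)=\det V(-1)\,f(v_0).
\end{equation}

\subsection{Duality for all parameters}
Let $A$ be a semisimple matrix of even size $N$ and sign $s$.
A \emph{source} for $A$ is an element $\xi\in(\L^2\ol A)^0$, that is, an $A$-invariant alternating form on $\k'^N$.
If $\xi$ has rank $2k$, and $A_\xi$ is the restriction of $A$ to its radical, we put
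$$L(A,\xi;t)=L(A_\xi;s^kt),\qquad L^*(A,\xi;t)=L^*(A_\xi;s^kt).$$
The coefficients $J_n(A,\xi)$ and $J_n^*(A,\xi)$ are defined as before.
If $A$ is not symplectic, then neither is $A_\xi$, so $L^*(A,\xi;t)$ is a polynomial.

For $Q=(Q_1,\dots,Q_N)\in(hA)^0$, put $Q^2=(\omega(Q_i,Q_j))_{i<j}\in(\L^2A)^0$.

\begin{lem}\label{source}
We have $\displaystyle J_n(A,\xi)=\int_{h\in\Sp_{2n}^s}G(hA)\,\E_{Q\in(hA)^0}\,\psi'(\xi\cdot Q^2)$.
\end{lem}

\begin{proof}
Decompose $\k'^N$ orthogonally into the radical and non-degenerate subspaces with minimal parameters $C$.
Apply Lemma \ref{mass} (ii) over $\k$ and over $\k'$.
A summand $C$ of degree $2k$ contributes $s^{nk}z_C^{-m_C}$ to the Gauss sum and $z_C^{m_C}$ to the mean.
\end{proof}

\begin{thm}\label{dual}
Let $r$ and $\G(A)$ be as in Theorem \ref{sum}. For every $A$ of even size and every source $\xi$,
$$L^*(A,\xi;t)=\G(A)(-t)^r\,\E_{M\in(\L^2A)^0}\,\psi'(\xi\cdot M)\,L^*(\ol A,M;1/t).$$
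\end{thm}

\begin{proof}
Put $\cR(A,\xi;t)=\E_M\psi'(\xi\cdot M)L^*(\ol A,M;t)$ and $e=(\L^2A,\e)$.
Let $\Delta(A,\xi;t)$ be the left side minus the right side.
By \eqref{refl}, $\G(A)\G(\ol A)=q^{-e}$.
By Theorem \ref{sum} (i), only $M=0$ contributes to the right side at $t=0$. So both sides equal $1$ at $t=0$.
We use induction on $N$.

Suppose first that $\xi\ne0$.
Write $(A,\xi)=(A',\xi')\oplus(C,\xi_C)$, with $C$ minimal of degree $2k$ and $\xi_C$ non-degenerate.
We claim that
\begin{equation}\label{higgs}
\cR(A,\xi;t)=\text{const}\cdot t^k\,\cR(A',\xi';s^kt).
\end{equation}
We may use $L$ in place of $L^*$ here. By Lemma \ref{source}, the coefficient of $t^n$ on the left is then
$$q^{n/2}\sum_hw(h)\,G(h\ol A)\operatorname{Prob}(Q^2=-\xi),$$
where $Q=(Q',Q_C)$ runs over $(h\ol A)^0$, the equivariant maps $\k'^N\to\k'^{2n}$.
Write $z=z_C$ and $m=m_C$.
The space $(\L^2C)^0$ has dimension $k$, and its non-zero elements are non-degenerate.
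So by Fourier inversion and Lemma \ref{mass} (ii) over $\k'$, we have $Q_C^2=-\xi_C$ with probability $q^k(1-z^m)$.
In that event the image of $Q_C$ is non-degenerate, and its orthogonal complement has the parameter $h'=h-C$.
The map $Q'$ must take values in this complement, which happens with a probability independent of $h$, and it must satisfy $Q'^2=-\xi'$.
Finally, by Lemma \ref{mass},
$$w(h)=\frac{q^{-k}w(h')}{1-z^{-m}},\qquad G(h\ol A)=G(C\ol A)\,s^{(n-k)k}z^{1-m}\,G(h'\ol{A'}).$$
Since $(1-z^m)z^{1-m}/(1-z^{-m})=-z$ does not depend on $m$, we obtain \eqref{higgs}.
By induction, the right side of the theorem is a constant multiple of $L^*(A',\xi';s^kt)=L^*(A,\xi;t)$.
Setting $t=0$ shows that the constant is $1$.

Now let $\xi=0$. If $e=0$, the assertion is Theorem \ref{sum} (iii), as $\ol{J_n(A)}=J_n(\ol A)$, or \eqref{pairs} if $N=0$.
If $e>0$, take the mean of $\Delta$ over all sources. Only $\xi=0$ contributes, so
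\begin{align*}
q^e\Delta(A,0;t)&=\cR(\ol A,0;t)-q^e\G(A)(-t)^rL^*(\ol A;1/t)\\
&=-\G(\ol A)^{-1}(-t)^r\Delta(\ol A,0;1/t).
\end{align*}
Applying this twice gives $q^{2e}\Delta(A,0;t)=q^e\Delta(A,0;t)$. Hence $\Delta(A,0;t)=0$.
\end{proof}

If $L^*(A,\xi;t)$ is a polynomial, we can compare coefficients and obtain
\begin{equation}\label{coef}
J_i^*(A,\xi)=\G(A)\,\E_M\,\psi'(\xi\cdot M)\,J_{r-i}^*(\ol A,M).
\end{equation}
Likewise, the mean of \eqref{coef} over a family of sources is valid whenever the mean of $L^*(A,\xi;t)$ is a polynomial.

\section{The transformation formula}

\subsection{Statement}
Fix $\t\in\ck$ and $\s\in X$ with $\s^2=\t$, and put $\eta=\t(-1)$. For $C\in P_8^s$, put
$$S_n(C)=s^{n(n+1)/2}\int_{x\in\Sp_{2n}^s}G(\t\L^2x+xC),\qquad S_n^*=S_n-s\theta G(\t)S_{n-1}.$$
The finite analogue of \cite[Theorem 9.7]{rains} is the following extension of Theorem \ref{intro}.

\begin{thm}\label{main}
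Let $n\ge1$, and let $\g_1,\dots,\g_8\in P_1^s$ satisfy $\t^{2n-2}\g_1\cdots\g_8=\e$ and \eqref{gen}.
Put $A=\g_1+\dots+\g_4$, $B=\g_5+\dots+\g_8$, and let $b\in X$ satisfy $b^2=\t^{n-1}\det A$. Then
$$S_n^*(A+B)=\prod_{j=0}^{n-1}G(\t^j\L^2A+\t^j\L^2B)\cdot S_n^*(\ol bA+bB).$$
\end{thm}

In this section, a product of tensors means their contraction by the symplectic forms.
The signs of the terms inside $\psi'$ will not matter, since they can be changed by rescaling the variables.
For $I\subset\{1,\dots,8\}$ we write $I^c$ for the complement, $U_I=\sum_{i\in I}u_i$ and $u_I=\prod_{i\in I}u_i$. We also put $U=u_1+\dots+u_8$.

\subsection{Operators on functions of one variable}

\begin{dfn}
A \emph{system of charges} is a tuple $u\in(P_1^s)^8$ such that the sixteen characters $u_i^{\pm1}$ are distinct.
For semisimple $y\in\Sp_2^s$, the space $\bigoplus_i(yu_i)^0$ is then a line if $y=u_i+\ol u_i$ for some $i$, and zero otherwise.
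A \emph{function with charges $u$} consists of a value $f(\infty)$ and values $f(y,\xi)$, for $\xi=(\xi_i)$ in this space, which depend only on the class of $y$ and on whether $\xi=0$.
For $y=u_i+\ol u_i$ and $\xi\ne0$ we put
$$\operatorname{val}_if=f(y,\xi),\qquad\operatorname{res}_if=f(y,0)-f(y,\xi).$$
\end{dfn}

The notion does not depend on the numbering of the charges.
For $I$ of even cardinality, define a function $D_If$, whose charges are obtained by inverting $u_i$ for $i\in I$, by
\begin{align*}
D_If(y,\xi)&=G(yU_I)\,\E_{R\in(yU_I)^0}\,\psi'\Bigl(\sum_{i\in I}R_i\xi_i\Bigr)f\bigl(y,(R_i)_{i\in I},(\xi_i)_{i\notin I}\bigr),\\
D_If(\infty)&=s^{\#I/2}f(\infty).
\end{align*}
For $c\in X$ with $\e\ne c^2\in\ck$, define a function $M_cf$ with charges $\ol cu_i$, of sign $s'=sc^2(-1)$, by
\begin{align*}
G(c^2)\,M_cf(y',\xi)&=\int_{y\in\Sp_2^s}G(cyy')\,\E_{Y\in(cyy')^0}f(y,Y\xi)-s\theta f(\infty),\\
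G(c^2)\,M_cf(\infty)&=s'\int_{y\in\Sp_2^s}f(y,0).
\end{align*}
We regard $M_cf$ as defined only if $(\ol cu_i)$ is again a system of charges. Put
$$T_{I,c}=D_IM_cD_I.$$
It changes $u_i$ into $cu_i$ for $i\in I$, and into $\ol cu_i$ for $i\notin I$.

\begin{lem}\label{ops}\
\begin{enumerate}
\item $D_ID_J=D_{I\triangle J}$ if $\#(I\cap J)$ is even.
\item The operators $M_c$ and $T_{I,c}$ are injective.
\item If $1\in I$ and $\#I=4$, then
$$\operatorname{val}_1T_{I,c}f=c^2u_I(-1)\prod_{i\in I,\,i\ne1}G(u_1u_i+\ol c^2\ol u_1\ol u_i)\cdot\operatorname{val}_1f.$$
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{cancel}.
Only the class $y=u_i+\ol u_i$ contributes to $\operatorname{res}_iM_cf$. It has $w(y)=1/(q-1)$, and $Y\xi\ne0$ with probability $1-q$. Hence
\begin{equation}\label{res}
\operatorname{res}_iM_cf=G(u_i^2+c^2\ol u_i^2)\operatorname{res}_if.
\end{equation}
For $1\in I$ and $y=u_1+\ol u_1$, the definition gives
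$$\operatorname{res}_1D_If=G(yU_I)\operatorname{val}_1f,\qquad\operatorname{val}_1D_If=qG(yU_I)\operatorname{res}_1f.$$
Composing these three formulas and using \eqref{refl}, we obtain (iii).

For (ii), note that $J_1(\ol cy'')=0$ by Theorem \ref{sum}. Therefore
$$G(c^2+\ol c^2)\,M_{\ol c}M_cf(y'',0)=\int_yf(y,0)\,J_1^*(cy+\ol cy'').$$
Here $J_1^*$ vanishes unless $cy+\ol cy''$ is symplectic, that is, unless $y$ is conjugate to $y''$.
In that case it is the reduction of a negative real number by \eqref{refl}, so it is non-zero for large $\ell$.
Thus $M_cf=0$ implies $f(y,0)=0$ for all $y$. Then $f(\infty)=0$ by the definition of $M_c$, and $f=0$ by \eqref{res}.
\end{proof}

Dougall's formula becomes a braid relation.

\begin{ppn}\label{braid}
Let $f$ have charges $u$, let $\#J=2$ and $c'^2u_J=\e$. If the left side is defined, then
$$M_{c'}D_JM_cf=(cc')^2(-1)\,D_JM_{cc'}D_Jf.$$
\end{ppn}

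\begin{proof}
Let $J=\{1,2\}$, $v_i=\ol cu_i$ and $V=v_1+v_2$, so that $v_1v_2=(\ol{cc'})^2\ne\e$.
The two sides have the same charges, with the first two interchanged.
Call the successive variables on the left $y,y',y''$, with signs $s,s',s''$.
Expand $f(y,\xi)=\sum_Of_O(y)\psi'(\sum_iO_i\xi_i)$, where $O_i\in(y\ol u_i)^0$.

Put $A=cy+c'y''+V$. An element $M\in(\L^2A)^0$ has components $Y\in(cc'yy'')^0$, $R_i\in(yu_i)^0$ and $R_i'\in(c'v_iy'')^0$, where $i=1,2$.
Let $\Xi$ be the source given by
$$\Xi\cdot M=\sum_{i\in J}(O_iR_i+R_i'\xi_i)+\sum_{i\notin J}O_iY\xi_i.$$
We use the same letter for its restrictions.
By Lemma \ref{source}, the values of $G(c^2+c'^2)M_{c'}D_JM_cf$ at $(y'',\xi)$ and at $\infty$ are
\begin{equation}\label{lhs}
\begin{gathered}
\int_y\sum_Of_O(y)J_1^*(A,\Xi)-s\theta f(\infty)J_1(c'y''+V,\Xi),\\
s''\int_y\sum_Of_O(y)J_1(cy+V,\Xi).
\end{gathered}
\end{equation}
We claim that
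\begin{equation}\label{pf}
J_1^*(A,\Xi)=G(\L^2A)\,\E_M\,\psi'(\Xi\cdot M+\Pf M),
\end{equation}
where $\Pf M=R_1YR_2'-R_2YR_1'$ is the Pfaffian.
If $A$ is not symplectic, then $\Pf M=0$ for all $M$, and this is \eqref{coef}.

Suppose that $A$ is symplectic. Since $c^2$, $c'^2$ and $v_1v_2$ are non-trivial, we have $cy=\ol v_1+c^2v_1$ and $c'y''=\ol v_2+c'^2v_2$, up to interchanging $1$ and $2$.
The three inverse pairs in $A$ are disjoint, because $u$, $v$ and the final charges are systems of charges.
So $M$ has three coordinates, and $\Pf M=M_1M_2M_3$, where $M_3$ belongs to $Y$.
As $y=u_1+\ol u_1$, we have $O_i=0$ for $i\notin J$, so the third coordinate of $\Xi$ vanishes.
If $k$ of its coordinates vanish, the right side of \eqref{pf} is $s'\theta^3((k-1)q-q^2)$.
By \eqref{pairs}, the left side is $s'((k-1)\theta-1/\theta)$. This proves \eqref{pf}.

Evaluate the other two sums in \eqref{lhs} by \eqref{coef}, and use $G(c^2+\ol c^2)=ss'$ and $G(c'^2+\ol{c'}^2)=s's''$.
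The result is $G(c^2+c'^2)G(v_1v_2+c^2c'^2)$ times the expression defining $D_JM_{cc'}D_Jf$.
In it, the $R_i$ are the variables of the first $D_J$, $Y$ is that of $M_{cc'}$, and $R_2',R_1'$ are those of the last $D_J$.
Finally $G(v_1v_2+c^2c'^2)=(cc')^2(-1)$.
\end{proof}

With Lemma \ref{ops} (i), this gives
\begin{equation}\label{TT}
T_{I,c'}\,T_{I\triangle J,c}\,f=(cc')^2(-1)\,D_J\,T_{I,cc'}\,f
\end{equation}
if either $J\subset I^c$ and $c'^2=u_J$, or $J\subset I$ and $c'^2=\ol u_J$.

\subsection{Change of rank}
Let $u$ be a system of charges of sign $s$ with $u_1\cdots u_8=\t^{2n+1}$, where $n\ge0$. Put
$$Z_j(y,\xi)=\int_{x\in\Sp_{2j}^{s\eta}}G(\t\L^2x+\ol\s xy+\s x\ol U)\,\E\,\psi'\Bigl(W\cdot H^2+\sum_i\xi_iHQ_i\Bigr).$$
Here $W$, $H$ and $(Q_i)$ run over the fixed spaces of the three summands in this order, and $H^2\in(\ol\t\L^2x)^0$ is contracted over $y$.
Let $Z_j(\infty)$ be the integral of $G(\t\L^2x+\s x\ol U)$ alone. A sum with a negative index is zero.
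Define a function $F_n=F_n[u]$ with charges $u$ by
\begin{align*}
F_n(y,\xi)&=Z_n(y,\xi)-(s\eta)^n\theta G(\t)Z_{n-1}(y,\xi),\\
F_n(\infty)&=s^n\bigl(Z_n(\infty)-s\theta G(\t^2)Z_{n-2}(\infty)\bigr).
\end{align*}
In particular $F_0=1$.

\begin{lem}\label{value}
We have $\operatorname{val}_1F_n=(s\eta)^{n(n+3)/2}\,S_n^*(\ol\s\ol u_1+\s\ol u_2+\dots+\s\ol u_8)$.
\end{lem}

\begin{proof}
For $y=u_1+\ol u_1$ write $H=(H_+,H_-)$ with $H_\pm\in(\ol\s u_1^{\pm1}x)^0$.
Then $H^2=H_+\wedge H_-$, and $\xi_1HQ_1$ is a non-zero multiple of $H_+Q_1$.
By \eqref{cancel}, the mean over $Q_1$ and $H_+$ sets $H_+=0$, and replaces $G(\ol\s u_1x+\s\ol u_1x)$ by $(s\eta)^j$.
The argument of $\psi'$ is then zero.
\end{proof}

Let $\#I=2k\in\{2,4,6\}$, $m=n+k-2\ge0$, $c^2=\t^n\ol u_I$ and $s'=sc^2(-1)$. Put
\begin{multline*}
\Phi_{j,l}(y',\xi)=\int_{x\in\Sp_{2j}^{s\eta}}\int_{x'\in\Sp_{2l}^s}G\bigl(\s xx'+\ol\s cxy'+\ol cx'y'+\s x\ol U_{I^c}+x'\ol U_I\bigr)\\
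\times\E\,\psi'\Bigl(HYY'+\sum_{i\notin I}\xi_iYQ_i+\sum_{i\in I}\xi_iY'Q_i'\Bigr),
\end{multline*}
where $H,Y,Y',(Q_i),(Q_i')$ run over the fixed spaces of the five summands in this order.
Define $\Phi_{j,l}(\infty)$ by omitting the mean and the two summands containing $y'$.

\begin{ppn}\label{rank}
Suppose that $\t^j\ne\e$ for $1\le j\le n$, and that no $u_iu_l$ and no $u_i\ol u_l$ $(i\ne l)$ equals $\t^j$ with $|j|\le2n$.
Suppose also that $T_{I,c}F_n$ is defined, and that $c^2\ne\t$ if $n>0$. Then
$$T_{I,c}F_n[u]=\mu_n(u,I)\,\Phi,\qquad\mu_n(u,I)=s^{\binom{m+2}2+1}\eta^nG(\L^2U_I),$$
where
\begin{align*}
\Phi&=\Phi_{n,m}+\sum_{i\ge1}\bigl(-(s\eta)^{n+1}\theta\bigr)^i\Phi_{n-i,m}+\sum_{i\ge1}\bigl(-s^{m+1}\theta\bigr)^i\Phi_{n,m-i}&&\text{at }(y',\xi),\\
\Phi&=s'^k\Bigl(\Phi_{n,m}-\frac{s'\eta(s\eta)^ns^m\,\theta\,G(\t)}{G(c^2+\t\ol c^2)}\,\Phi_{n-1,m-1}\Bigr)&&\text{at }\infty.
\end{align*}
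\end{ppn}

\begin{proof}
For $x\in\Sp_{2j}^{s\eta}$ put $A=\ol\s x+U_I+cy'$. Then $\det A=\t^{n-j}$ and
$$\L^2A=\ol\t\L^2x+\ol\s xU_I+\ol\s cxy'+cy'U_I+\L^2U_I+c^2.$$
The last two summands have no fixed vectors.
Let $\Xi$ be the source whose components, dual to the first four summands, are
$$W,\qquad(Q_i)_{i\in I},\qquad\sum_{i\notin I}Q_i\otimes\xi_i,\qquad(\xi_i)_{i\in I}.$$
Write $\langle J\rangle_j=\int_xG(\t\L^2x+\s x\ol U)\,\E_{W,Q}\,J(A,\Xi)$.
We sum over $y$ first. By Lemma \ref{source},
\begin{multline}\label{three}
G(c^2)M_cD_IF_n(y',\xi)\\
=\langle J_1^*\rangle_n-(s\eta)^n\theta G(\t)\langle J_1\rangle_{n-1}+s^m\theta^2G(\t^2)\langle J_0\rangle_{n-2}.
\end{multline}

We check that \eqref{coef} applies to each term. This is clear unless $A$ is symplectic, which requires $j=n$.
In that case, join the members of $A$ by a matching into inverse pairs, and also join the members of $\ol\s x$ in pairs with product $\ol\t$.
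The resulting graph has no cycle, since $\t$ has order greater than $n$.
If a path contains $l$ edges of the second kind, the product of its ends is $\t^l$.
So no path joins two of the $u_i$.
Hence $k=1$, say $I=\{1,2\}$, and there are two paths, from $u_1$ and $u_2$ to the two members of $cy'$.
For some $l$ we have $cy'=\t^l\ol u_1+\t^{n-l}\ol u_2$, and $A$ consists of the $(\ol\t^iu_1)^{\pm1}$ with $0\le i\le l$ and the $(\ol\t^iu_2)^{\pm1}$ with $0\le i\le n-l$.
These are distinct, so $\Xi$ has one coordinate for each inverse pair.

As $n=m+1\ge1$, we may assume $l\ge1$.
The coordinate at the beginning of the first path is $Q_1$, which runs over a line.
The coordinate at its end vanishes: no $u_i$ with $i\notin I$ is a member of $cy'$, so these $\xi_i$ are zero.
Let $e\ge1$ be the number of vanishing coordinates other than $Q_1$, and put $t'=s^nt$.
By \eqref{pairs}, the mean of $L^*(A,\Xi;t)$ over $Q_1$ is
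$$\frac{(1-\theta t')^{e-1}}{1-t'/\theta}\bigl(q(1-\theta t')+1-q\bigr)=(1-\theta t')^{e-1}.$$
This is a polynomial, as required.

In the three terms of \eqref{three} we have $r=m+1$, $m+1$, $m$, and $\G(A)/G(\L^2A)$ equals
$$s^{\binom{m+2}2+1},\qquad s^{\binom{m+2}2}/G(\t),\qquad s^{\binom{m+1}2}/G(\t^2).$$
Formula \eqref{coef} leads to $J_m^*=\sum_i(-s^{m+1}\theta)^iJ_{m-i}$ in the first term and to $J_m$ in the other two, all taken at $(\ol A,M)$.
Expand these by Lemma \ref{source}, as integrals over $x'$ with variables $(H,Q_i',Y')\in(x'\ol A)^0$.

By \eqref{cancel}, the mean over $W$ and $(Q_i)_{i\in I}$ sets the first two components of $M$ equal to zero.
It also cancels $G(\ol\t\L^2x+\ol\s xU_I)$ against $G(\t\L^2x+\s x\ol U_I)$, leaving the sign $\eta^j$.
Now apply the last operator $D_I$.
By \eqref{cancel} again, it cancels $G(cy'U_I)$ and sets the fourth component of $M$ equal to the new argument $(\xi_i)_{i\in I}$.
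The third component of $M$ remains, as the variable $Y$.
In this way $G(\L^2A)J_l(\ol A,M)$ gives rise to $\eta^jG(\L^2U_I+c^2)\Phi_{j,l}$.
Collecting the constants, we obtain the asserted formula without the terms $\Phi_{n-i,m}$ with $i\ge3$.
Those terms vanish by Theorem \ref{sum} (ii), applied to $x'$, since $\det\ol A=\ol\t^i\ne\e$ and $r=m+2-i<m$.

At $\infty$, omit $cy'$ from $A$. Then
$$G(c^2)\,T_{I,c}F_n(\infty)=s'^{k+1}\bigl(\langle J_1\rangle_n-(s\eta)^n\theta G(\t)\langle J_1\rangle_{n-1}\bigr).$$
The determinants $\ol c^2$ and $\t\ol c^2$ are non-trivial, and $r=m+1$, $m$.
The same computation turns the two brackets into
$$\frac{s^{\binom{m+2}2}\eta^nG(\L^2U_I)}{G(\ol c^2)}\Phi_{n,m}(\infty),\qquad
\frac{s^{\binom{m+1}2}\eta^{n-1}G(\L^2U_I)}{G(\t\ol c^2)}\Phi_{n-1,m-1}(\infty).$$
The formula follows since $G(c^2+\ol c^2)=ss'$.
\end{proof}

Put $u_i'=\s u_i$ for $i\in I$ and $u_i'=\ol\s u_i$ for $i\notin I$.
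The substitution
$$(n,m,u,s,I,c)\mapsto(m,n,u',s\eta,I^c,\s\ol c)$$
leaves $\Phi$ unchanged: it merely interchanges $x$ and $x'$.
Therefore, if both sides satisfy the hypotheses of the proposition,
\begin{equation}\label{swap}
\frac{T_{I,c}F_n[u]}{\mu_n(u,I)}=\frac{T_{I^c,\s\ol c}F_m[u']}{\mu_m(u',I^c)}.
\end{equation}

\subsection{Proof of Theorem \ref{main}}
Call $u$ \emph{$n$-generic} if $u_1\cdots u_8=\t^{2n+1}$ and $\t^j\prod_iu_i^{e_i}\ne\e$ whenever $(j,e)\ne0$, $|j|\le3n$ and $\sum_i|e_i|\in\{0,2,4,6\}$.

\begin{ppn}\label{invariance}
Let $u$ be $n$-generic, $\#K=4$, $b^2=\t^n\ol u_K$ and $\zeta=b^2(-1)$.
Put $v_i=bu_i$ for $i\in K$ and $v_i=\ol bu_i$ for $i\notin K$.
Then $T_{K,b}F_n[u]=\b_n(u,K)F_n[v]$, where
$$\b_n(u,K)=\frac{\eta^n\zeta^{\binom{n+2}2}}{G(\t^n\L^2\ol U_K)}\prod_{j=1}^nG(\t^j\L^2\ol U_K+\t^j\L^2\ol U_{K^c}).$$
\end{ppn}

\begin{proof}
For $n=0$ this is Proposition \ref{rank} with $I=K$, since then $\Phi=1$ and $\b_0=G(\L^2U_K)$.

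Let $n\ge1$. Write $K=I\sqcup J$ with $\#I=\#J=2$, and choose $a$ with $a^2=u_J$.
Form $u'$ and $v'$ from $u$ and $v$ with respect to $I$, as in \eqref{swap}. Then $u'$ is $(n-1)$-generic.
The operators $M_c$ used below have $c^2$ equal to $b^{\pm2}$, $u_J$, $\t\ol u_J$, $\t^n\ol u_I$ or $\t^{1-n}u_I$.
Up to inversion and order, the charges that occur are $u$, $v$, $u'$, $v'$ and those of $T_{I,ab}F_n[u]$.
So each character which Propositions \ref{braid} and \ref{rank} require to be non-trivial is a monomial of the kind listed in the definition of $n$-generic.

Use in turn \eqref{TT}, \eqref{swap}, \eqref{TT}, the induction hypothesis for $(u',K^c,\ol b)$, and \eqref{swap}.
With $\mu(u)=\mu_n(u,I)/\mu_{n-1}(u',I^c)$, we obtain
\begin{align*}
T_{I,a}T_{K,b}F_n[u]&=(ab)^2(-1)\,D_JT_{I,ab}F_n[u]\\
&=(ab)^2(-1)\,\mu(u)\,D_JT_{I^c,\s\ol{ab}}F_{n-1}[u']\\
&=\eta\,\mu(u)\,T_{I^c,\s\ol a}T_{K^c,\ol b}F_{n-1}[u']\\
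&=\eta\,\mu(u)\,\b_{n-1}(u',K^c)\,T_{I^c,\s\ol a}F_{n-1}[v']\\
&=\eta\,\frac{\mu(u)}{\mu(v)}\,\b_{n-1}(u',K^c)\,T_{I,a}F_n[v].
\end{align*}
By Lemma \ref{ops} (ii) we may cancel $T_{I,a}$. It remains to identify the constant.
We have $v_I=\t^n\ol u_J$, $v_J=\t^n\ol u_I$ and $\ol b^2\L^2U_{K^c}=\t^{n+1}\L^2\ol U_{K^c}$. Hence
$$\frac{\mu(u)}{\mu(v)}=\zeta^{n+1}\frac{G(u_I+\t^{n-1}\ol u_I+\t^n\L^2\ol U_{K^c})}{G(\t^n\ol u_J+\ol\t u_J+\ol\t\L^2U_{K^c})}.$$
On the other hand, the products defining $\b_n$ and $\b_{n-1}$ telescope to
$$\frac{\b_n(u,K)}{\b_{n-1}(u',K^c)}=\eta\,\zeta^{n+1}\frac{G(\t^{n-1}\ol u_I+\t\ol u_J+\t\L^2\ol U_{K^c}+\t^n\L^2\ol U_{K^c})}{G(\ol u_I+\t^n\ol u_J)}.$$
By \eqref{refl}, the two fractions differ by the sign $\t u_1\cdots u_8(-1)=1$.
\end{proof}

Now let the $\g_i$ be as in Theorem \ref{main}, and put $u_1=\ol\s\ol\g_1$ and $u_i=\s\ol\g_i$ for $i\ge2$.
By \eqref{gen}, $u$ is $n$-generic, and $b^2=\t^n\ol u_K$ for $K=\{1,2,3,4\}$. Put
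$$C=\g_1(\g_2+\g_3+\g_4)+\t^{n-1}\L^2(\g_2+\g_3+\g_4),$$
so that $\det C=b^6$. By Lemma \ref{ops} (iii),
$$\operatorname{val}_1T_{K,b}F_n[u]=\eta^nG(\ol C)\operatorname{val}_1F_n[u]=\frac{\eta^n\zeta}{G(C)}\operatorname{val}_1F_n[u].$$
In terms of the $\g_i$, the constant of Proposition \ref{invariance} is given by
$$\b_n(u,K)\,G(C)=\eta^n\zeta^{\binom{n+2}2}\prod_{j=0}^{n-1}G(\t^j\L^2A+\t^j\L^2B).$$
Apply $\operatorname{val}_1$ to that proposition, and use Lemma \ref{value} for $u$ and for $v$.
We obtain the formula of the theorem, up to $\zeta$ raised to the power
$$1+\binom{n+2}2+\frac{n(n+3)}2=(n+1)(n+2),$$
which is even.
Thus the formula holds modulo a prime above $\ell$, for every large $\ell$.
Its two sides are algebraic numbers which do not involve $\k'$, so they are equal. \qed

\end{document}
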